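\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sg}{\operatorname{sg}}
\newcommand{\Var}{\operatorname{Var}}

\title{Diffusivity and renewal time of a reptating chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Rubinstein--Duke model, a chain of $N$ walkers which can only slide along its own contour. We show that its diffusivity is
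$\frac{1}{(2d+1)N^2}\big(1+\kappa\sqrt{2/(dN)}+o(N^{-1/2})\big)$,
where $\kappa>0$ is the expected maximum of an explicit process. This determines the correction exponent left open by Pr\"ahofer and Spohn in 1996. We also prove Doi's formulas for the renewal time and the viscosity, with the same constant $\kappa$.
\end{abstract}

\noindent\textit{AMS classification (2020)}: 60K35, 60J27, 82D60.

\section{Presentation of the chain}

Let $(Z^{(0)}_t,\dots,Z^{(L)}_t)\in\mathbb Z^{L+1}$ be the positions of $N=L+1$ walkers, whose links $\sigma_i=Z^{(i)}-Z^{(i-1)}$ must stay in $\{-1,0,1\}$. A link is \emph{slack} if it is zero and \emph{taut} otherwise. Given $d>0$ and $v>0$, the chain moves in continuous time as follows.
\begin{itemize}
\item An inner walker with one slack link and one taut link exchanges them at rate $1$.
\item An end walker with a taut link jumps onto its neighbour at rate $v$.
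\item An end walker with a slack link jumps by $+1$ at rate $vd$, and by $-1$ at rate $vd$.
\end{itemize}
This is the model of Rubinstein \cite{Rub} and Duke \cite{Duke} for a polymer in a gel. For $v=1$ and integer $d$ it describes a polymer in $\mathbb Z^d$, projected on the diagonal. We always start the shape $\sigma$ from its reversible law, under which the links are independent and equal $-1,0,1$ with probabilities proportional to $d,1,d$.

One may think of a worm in a tunnel, called the \emph{tube}, which is dug by either end and collapses behind it. To go anywhere the worm has to leave its whole tube. But it also stretches and contracts, so it loses the ends of the tube earlier than a rigid body would. The question is how much this helps.

More precisely, we study three quantities. The \emph{diffusivity} is
$$D_N=\lim_{t\to\infty}\frac{1}{2t}\,\E\big[(Z^{(0)}_t-Z^{(0)}_0)^2\big].$$
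The \emph{renewal time} $\tau_N$ is the inverse of the spectral gap of the shape process. The \emph{viscosity} $\cV_N$ is the expected sum of the remaining lifetimes of the taut links present at time $0$, divided by their expected number. In other words, it is the time integral of the surviving fraction of the tube.

Let $(U_t)_{t\in\mathbb R}$ be the continuous centred Gaussian process with
$$\E[U_tU_{t'}]=\sum_{k\ge1}\frac{2}{\pi^2k^2}\,e^{-\pi^2k^2|t-t'|}.$$
Let $(Q_t)_{t\ge0}$ and $(Q_{-t})_{t\ge0}$ be two three-dimensional Bessel processes started from $0$, independent of each other and of $U$. Set
\begin{equation}\label{kappa}
\kappa=\E\Big[\sup_{t\in\mathbb R}\big(U_t-\sqrt2\,Q_t\big)\Big].
\end{equation}

\begin{theorem}\label{main}
We have $0<\kappa<\infty$. For all $d,v>0$ there is a sequence $\kappa_N\to\kappa$ such that, with $\ell_N=1-\kappa_N\sqrt{2/(dN)}$,
\begin{align*}
D_N&=\frac{1}{(2d+1)N^2}\;\ell_N^{-1}\,\big(1+O(N^{-1})\big),\\
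\tau_N&=\frac{2d}{\pi^2}\,N^3\,\ell_N^{2}\,\big(1+O(N^{-3/4})\big),\\
\cV_N&=\frac d6\,N^3\,\ell_N^{3}\,\big(1+O(N^{-3/4})\big).
\end{align*}
In particular $\sqrt N\,\big((2d+1)N^2D_N-1\big)\to\kappa\sqrt{2/d}$.
\end{theorem}

The orders $N^{-2}$ and $N^3$ are those of de Gennes' reptation theory \cite{dG}. What matters here is the second term: it has order exactly $N^{-1/2}$, and one constant governs it for all three quantities, whatever the mobility $v$ of the ends.

The prefactor $1/(2d+1)$ was found by van Leeuwen and Kooiman \cite{LK}, and proved by Pr\"ahofer and Spohn \cite{PS} with a variational method. To our knowledge \cite{PS} contains the best previous rigorous results. It places the exponent of the correction between $1/2$ and $1$, and argues for the value $1/2$, which had been predicted in \cite{DM}. Simulations suggested $2/3$ instead \cite{BMW,NB}. Later, numerical extrapolations by Carlon, Drzewi\'nski and van Leeuwen \cite{CDL1,CDL2} supported $1/2$. Theorem \ref{main} settles the question.

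The formulas $\tau_N\propto N^3(1-\sqrt{N_0/N})^2$ and $\cV_N\propto N^3(1-\sqrt{N_0/N})^3$ were proposed by Doi \cite{Doi} to explain why experiments give an exponent near $3.4$ rather than $3$. The analogue for $D_N$ is proposed in \cite{FM}. These derivations are approximate, and $N_0$ is usually fitted to data. The theorem proves the three formulas to first order in $N^{-1/2}$, with $N_0=2\kappa^2/d$.

Our method comes from Boissard, Cohen, Espinasse and Norris \cite{BCEN}, who computed the diffusivity of a different chain of walkers (see \cite{EGN,Lam} for variants). They view the motion of one walker as a vector field on the graph of shapes. They split it into a divergence-free field and the gradient of an affine function of the shape, and they conclude by computing a flux through a cut.

For our chain no such explicit splitting is known in space, but there is one along the tube. It writes the position of an end as
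$$m+u^++\text{constant},$$
where $m$ is a martingale and $u^+$ is affine in the indicators of the taut links. We then follow one taut link until an end removes it, and make a second Hodge decomposition, on the graph with absorbing ends. Fluxes through the level sets of $m$ show that the two decompositions differ only near the boundary. As a result $m$ behaves like a Brownian motion killed at two fixed points $\pm b$, and it remains to locate $b$. In transport theory such a shift of the boundary is called a Milne extrapolation length, and our test functions are modelled on the boundary correctors of homogenization.

\section{The chain in its tube}

From now on $N$ is large. Unless stated otherwise, the constants $c,C$ and those in $O(\cdot)$ depend only on $d$ and $v$. Set
$$\rho=\frac{2d}{2d+1},\qquad \chi=\rho(1-\rho),\qquad \gamma=(2d+1)v,$$
$$R=L-1+\frac2\gamma,\qquad s=\sqrt{\chi R},\qquad a=\frac{\rho L+1}{2s}.$$
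Thus $a=\sqrt{dN/2}\,(1+O(1/N))$, and $s$ has the same order as $a$.

The variables $\eta_i=|\sigma_i|$ form an exclusion process. Neighbouring values are exchanged at rate $1$, and each of $\eta_1,\eta_L$ is resampled at rate $\gamma$ from the Bernoulli law of parameter $\rho$. The product $\nu$ of these laws is reversible. In equilibrium, given $\eta$, the signs of the taut links are independent and uniform.

Taut links never pass each other. We can therefore give them consecutive integer labels, which they keep as long as they exist. We denote these labels by $h(0)+1,\dots,h(L)$, and put $h(x)=h(0)+\eta_1+\dots+\eta_x$. A jump of walker $x$ changes $h(x)$ by $\pm1$ and leaves the other values unchanged.

\begin{definition}
The \emph{graph of heights} $\cH$ has as vertices the maps $h:\{0,\dots,L\}\to\mathbb Z$ with increments $\eta_i\in\{0,1\}$, and as edges the possible jumps. We speed up time by the factor $R^2$, and denote by $q(h,h')$ and $\cL$ the resulting rates and generator. The measure $\mu(h)=\nu(\eta)/s$ is reversible. The edge $e=\{h,h'\}$ has conductance $c_e=\mu(h)q(h,h')$.
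\end{definition}

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and the norm of $L^2(\mu)$. With $\nabla f(h,h')=f(h')-f(h)$, we put
$$\cE(f,g)=\sum_ec_e\nabla f\,\nabla g,\qquad \cE(f)=\cE(f,f).$$
We have $\cE(f,g)=-\langle f,\cL g\rangle$ if $f$ or $\nabla g$ has finite support. The Dirichlet form of the sped-up process $\eta$ in $L^2(\nu)$ is denoted by $\cE_\nu$, and its spectral gap by $\lambda_0$.

The label $1$ is present when $h$ belongs to the finite set
$$\Omega=\{h(0)\le0,\ h(L)\ge1\}.$$
The complement of $\Omega$ is the disjoint union of $\Omega^+=\{h(0)\ge1\}$ and $\Omega^-=\{h(L)\le0\}$, and no edge joins these two sets. Let $\bar\Omega$ consist of $\Omega$ and its neighbours, and let $\zeta$ be the exit time from $\Omega$. Let $P$ be the function which equals $\pm1$ on $\Omega^\pm$ and is harmonic in $\Omega$. Finally let $\lambda$ be the minimum of $\cE(g)/\|g\|^2$ over nonzero functions $g$ vanishing off $\Omega$.

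The first identity below is a variational formula of the kind used in \cite{PS}.

\begin{proposition}\label{reduc}
We have
$$D_N=\frac{s\,\cE(P)}{4R^2},\qquad \tau_N=\frac{R^2}{\min(\lambda_0,\lambda)},\qquad \cV_N=\frac{R^2}{\mu(\Omega)}\sum_{h\in\Omega}\mu(h)\,\E_h[\zeta].$$
\end{proposition}

\begin{proof}
The last identity is the definition of $\cV_N$, once each label has been translated to $1$. Note that $\mu(\Omega)=\rho L/s$.

Let $\epsilon_k$ be the sign of the link with label $k$. Put $p=(1+P)/2$ and $p_k(h)=p(h-k+1)$, so that $p_k=1$ for $k\le h(0)$ and $p_k=0$ for $k>h(L)$. Consider
$$Z^{(0)}+\sum_{h(0)<k\le h(L)}\epsilon_k\,p_k(h).$$
At a jump $h\to h'$ this changes by $\sum_k\epsilon_k\nabla p_k(h,h')$, where $k$ ranges over the labels present before or after the jump. It is a martingale, because $p$ is harmonic in $\Omega$ and a new link has a centred sign. Since the signs are independent, its variance grows at rate
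$$\sum_{h\in\cH}\nu(\eta)\sum_{h'}q(h,h')\,\nabla p(h,h')^2=2s\,\cE(p).$$
It differs from $Z^{(0)}$ by at most $L$, which gives $D_N$.

Next, expand a function of the shape as $f=\sum_Jf_J(h)\prod_{k\in J}\epsilon_k$. Here $f_J(h)=0$ unless all labels in $J$ are present, and $f_{J+1}(h+1)=f_J(h)$. The products of signs are orthonormal given $h$, and also given a jump $h\to h'$. So the variance and the Dirichlet form of $f$ are respectively
$$\Var_\nu(f_\emptyset)+s\sum_{\min J=1}\|f_J\|^2\qquad\text{and}\qquad \cE_\nu(f_\emptyset)+s\sum_{\min J=1}\cE(f_J).$$
Every $f_J$ in these sums vanishes off $\Omega$, and $f_{\{1\}}$ is an arbitrary function with this property. This gives $\tau_N$.
\end{proof}

\section{Vector fields on the graph of heights}

\subsection{Definitions}

\begin{definition}
A \emph{vector field} is an antisymmetric function $S$ of the oriented edges of $\cH$. Its \emph{divergence} at $h$ is $\sum_{h'}q(h,h')S(h,h')$. Its \emph{flux} out of a set $X$ is the sum of $\mu(h)q(h,h')S(h,h')$ over $h\in X$ and $h'\notin X$.
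\end{definition}

A field which is invariant under $h\mapsto h+1$ is also a field on the graph of the configurations $\eta$. This is the case for the displacement of the left end,
$$A(h,h')=h'(0)-h(0).$$

We call \emph{fibre} the set of heights with a given $\eta$. Sums over a fibre will be estimated by the following elementary bound. If $G$ is absolutely continuous on an interval $I$, and $\Lambda$ is a translate of $s^{-1}\mathbb Z$, then
\begin{equation}\label{riem}
\Big|\frac1s\sum_{y\in\Lambda\cap I}G(y)-\int_IG\Big|\le\frac Cs\Big(\sup_I|G|+\int_I|G'|\Big).
\end{equation}
In particular $s^{-1}\sum_{\Lambda\cap I}G^2\le C\int_I(G^2+G'^2)$ if $I$ has length at least $1$.

\subsection{Hodge decomposition of $A$}

Set $x_i=(i-1+1/\gamma)/R\in(0,1)$ for $1\le i\le L$, and
$$\xi[G]=\frac1s\sum_{i=1}^LG(x_i)(\eta_i-\rho),\qquad u^+=-\xi[1-x],\qquad u^-=-\xi[x].$$
Put $u=\max(|u^+|,|u^-|)$. We also define a weighted centre of the chain,
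$$M=\frac1R\Big(\frac{h(0)+h(L)}{\gamma}+\sum_{x=1}^{L-1}h(x)\Big),\qquad m=\frac{M-1/2}{s},$$
and $\Gamma(h)=\frac12\sum_{h'}q(h,h')\nabla m(h,h')^2$. On each fibre, $m$ runs through a translate of $s^{-1}\mathbb Z$. Its jumps are at most $C/(Rs)$.

The following decomposition is the counterpart of the one in \cite{BCEN}. An equivalent corrector was used by Buhot \cite{Buhot} to compute the diffusivity along the tube.

\begin{proposition}\label{hodge}
We have $A/s=\nabla m+\nabla u^+$, and $\nabla m$ is divergence-free. The function $\Gamma$ depends only on $\eta$, and
$$\Gamma\le C,\qquad \nu(\Gamma)=1,\qquad \Var_\nu(\Gamma)\le C/s^2.$$
\end{proposition}

\begin{proof}
The weights in $M$ add up to $1$, and $\sum_ix_i=L/2$. Summation by parts gives
\begin{equation}\label{ends}
h(0)=M-\tfrac12\rho L+su^+,\qquad h(L)=M+\tfrac12\rho L-su^-,
\end{equation}
whence the decomposition. The drifts of $h(0)$, of $h(x)$ for $0<x<L$, and of $h(L)$ are $R^2$ times $\gamma(\eta_1-\rho)$, $\eta_{x+1}-\eta_x$ and $\gamma(\rho-\eta_L)$ respectively. So $\cL M=0$. Finally
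$$\Gamma=\frac1{2\chi R}\Big(\sum_{x=1}^{L-1}\one_{\eta_x\ne\eta_{x+1}}+\frac{|\eta_1-\rho|+|\eta_L-\rho|}{\gamma}\Big).$$
Each of the $L+1$ variables here is bounded, has mean $2\chi$, and is independent of all but its neighbours.
\end{proof}

By \eqref{ends},
\begin{equation}\label{domain}
\Omega=\{-a+u^-<m<a-u^+\}.
\end{equation}
Using also $h(0)\le M\le h(L)$, we get
\begin{equation}\label{geo}
\begin{aligned}
&Pm\ge 1/(2s)\ \text{ and }\ a-|m|\le u&&\text{off }\Omega,\\
&\big||m|-a\big|\le u&&\text{on }\bar\Omega\setminus\Omega,\\
&|m|\le a+u\le Ca&&\text{on }\bar\Omega.
\end{aligned}
\end{equation}
The reflection $h\mapsto1-h(L-\cdot)$ preserves $\mu$, $q$, $\Omega$ and $u$. It changes the signs of $m$ and $P$. The words \emph{odd} and \emph{even}, for functions on $\cH$, refer to this reflection.

\begin{lemma}\label{flux}
For each $y\in\mathbb R$, the flux of $\nabla m$ out of $\{m\le y\}$ is $1$. Moreover $\cE(P,m)=2$. The formula
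$$\omega_y(h)=\mu(h)\,\cL[(m-y)_+](h)$$
defines a probability measure carried by $\{|m-y|\le1\}$, and $\int\omega_y(h)\,dy=\mu(h)\Gamma(h)$.
\end{lemma}

\begin{proof}
The flux does not depend on $y$, because the field is divergence-free and there are finitely many vertices between two levels. Its integral over $y\in[0,1/s]$ is the sum of $c_e(\nabla m)^2$ over the edges modulo translation, which is $\nu(\Gamma)/s$. So the flux is $1$. Since $P+1-2\cdot\one_{m>0}$ has finite support, $\cE(P,m)=2\,\cE(\one_{m>0},m)=2$.

As $\cL m=0$, the mass $\omega_y(h)$ is the sum of $c_e|m(h')-y|$ over the edges $e=\{h,h'\}$ leaving or entering $\{m\le y\}$. Summing over $h$ gives the flux. Integrating over $y$ gives $\mu\Gamma$.
\end{proof}

We attach two functions of a real variable to a function $f$ on $\cH$. The first is $\hat f(y)=\sum_h\omega_y(h)f(h)$. For the second, let $\tilde f(\eta,y)$ be the piecewise linear interpolation in $y$ of the values $\tilde f(\eta,m(h))=f(h)$ along the fibre of $\eta$. Then put $f^\sharp(y)=\nu(\tilde f(\cdot,y))$.

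\begin{lemma}\label{poinc}
We have $\lambda_0\ge c$. For every $f$ with $\cE(f)<\infty$,
$$\|f-f^\sharp(m)\|^2+\int\big((f^\sharp)'\big)^2+\int(\hat f-f^\sharp)^2\le C\,\cE(f).$$
\end{lemma}

\begin{proof}
Let $\eta^i$ be $\eta$ with the $i$-th value flipped. Let $\Phi^-_i$ be the map of $\cH$ which makes this flip and keeps $h(L)$ fixed. It is obtained by carrying the $i$-th value to position $1$ by exchanges, flipping it there, and carrying it back. There are at most $2L$ steps, and each walker is used at most twice. The exchanges preserve $\mu$, and the flip changes it by a bounded factor. By Cauchy--Schwarz,
\begin{equation}\label{path}
\|f\circ\Phi_i^--f\|^2\le CLR^{-2}\cE(f)\le Cs^{-2}\cE(f).
\end{equation}
The same holds for the map $\Phi_i^+$ which keeps $h(0)$ fixed instead.

Now $\Phi_1^+\Phi_1^-h$ is $h+1$ if $\eta_1=1$, and $h-1$ otherwise. As $\mu$ is translation invariant,
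\begin{equation}\label{shift}
\nu\Big(\int(\partial_y\tilde f)^2dy\Big)=s^2\|f(\cdot+1)-f\|^2\le C\cE(f).
\end{equation}
This bounds the second term, by Jensen's inequality.

The map $\Phi_i^-$ shifts $m$ by an amount $\delta=\delta_i(\eta)$ with $|\delta|\le1/s$. The function $\tilde f(\eta^i,y+\delta)-\tilde f(\eta,y)$ is the interpolation of $f\circ\Phi_i^--f$. So \eqref{path} and \eqref{shift} give
$$\nu\Big(\int\big(\tilde f(\eta^i,y)-\tilde f(\eta,y)\big)^2dy\Big)\le Cs^{-2}\cE(f).$$
We sum over $i$ and use the Efron--Stein inequality $\Var_\nu F\le\sum_i\nu\big((F(\eta^i)-F(\eta))^2\big)$. This yields $\int\Var_\nu\tilde f(\cdot,y)\,dy\le C\cE(f)$. Applying \eqref{riem} to $(\tilde f(\eta,\cdot)-f^\sharp)^2$ on each fibre, we bound the first term. The same paths and the Efron--Stein inequality, applied to functions of $\eta$ alone, give $\lambda_0\ge c$.

Finally, Lemma \ref{flux} gives
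$$(\hat f-f^\sharp)^2(y)\le2\sum_h\omega_y(h)\,\big(f-f^\sharp(m)\big)^2(h)+2\int_{y-1}^{y+1}\big((f^\sharp)'\big)^2.$$
We integrate over $y$ and use $\Gamma\le C$.
\end{proof}

\subsection{Fluctuations of the ends}

Let $B$ be a Brownian motion with $\E B_t^2=2t$, independent of $U$. For $\theta>0$, let $\ee$ be an exponential time of rate $\theta^2$, independent of everything else. Put
$$\Sigma(\theta)=\E\max_{0\le t\le\ee}(B_t+U_t).$$
The next lemma is a form of the classical Gaussian limit for equilibrium fluctuations. We prove it because we need uniform control at the very end of the chain.

\begin{lemma}\label{clt}
Start $\eta$ from $\nu$. Then $\E\sup_{t\le T}u_t^{10}\le C(1+T)$, and the same bound holds for $U$. For fixed $\theta$, the variable $s^{-1}\max_{t\le\ee}(h_t(0)-h_0(0))$ is bounded in $L^2$ as $N\to\infty$, and its mean tends to $\Sigma(\theta)$.
\end{lemma}

\begin{proof}
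Write $[\![G]\!]$ for the $L^{10}$ norm of $\sup_{t\le1}|\xi_t[G]|$. Let $G\in H^1_0(0,1)$, and let $0<\alpha\le\beta$ satisfy $R^{-1}\sum_iG(x_i)^2\le\alpha^2$ and $\int G'^2\le\beta^2$. We claim that
\begin{equation}\label{maxi}
[\![G]\!]\le C\alpha^{4/5}\beta^{1/5}.
\end{equation}
By independence, $\xi_0[G]$ has $L^{10}$ norm at most $C\alpha$. The martingale
$$X_t=\xi_t[G]-\xi_0[G]-\int_0^t\cL\xi_r[G]\,dr$$
has jumps at most $C\alpha$, and $\langle X\rangle_t\le C\beta^2t$. Take $T=\alpha^2/\beta^2$, and let $\check X$ be the same martingale for the process reversed on $[0,T]$. For almost every $t\le T$ we have the Lyons--Zheng identity \cite{LZ}
$$2(\xi_t[G]-\xi_0[G])=X_t+\check X_{T-t}-\check X_T.$$
The Burkholder--Rosenthal inequality \cite{LLP} states that
$$\E\sup_{t\le T}|X_t|^{10}\le C\,\E\Big[\langle X\rangle_T^{5}+\sup_{t\le T}|X_t-X_{t-}|^{10}\Big].$$
Hence $\E\sup_{t\le T}|\xi_t[G]|^{10}\le C\alpha^{10}$. Covering $[0,1]$ by at most $2\beta^2/\alpha^2$ such intervals proves \eqref{maxi}.

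Let $r_\delta(x)=(1-x/\delta)_+$ for $0<\delta\le1$. At most $CR\delta$ of the points $x_i$ lie in $[0,\delta]$. So \eqref{maxi} applies to $r_\delta-r_{\delta/2}$ with $\alpha^2=C\delta$ and $\beta^2=C/\delta$. Summing over dyadic scales gives $[\![r_\delta]\!]\le C\delta^{3/10}$. Since $u^+=-\xi[r_1]$, the moment bound for $u$ follows by symmetry and stationarity.

Also, \eqref{maxi} gives $[\![G]\!]\le C\|G'\|_{L^2}$ on $H^1_0$, and $r_1-r_\delta\in H^1_0$. Hence there are finite linear combinations $G_n$ of the functions $S_k(x)=\sqrt2\sin(\pi kx)$ such that
\begin{equation}\label{approx}
\sup_N\,[\![G_n-r_1]\!]\to0\qquad\text{and}\qquad G_n\to r_1\ \text{ in }L^2(0,1).
\end{equation}

For fixed $k$, Taylor's formula gives $\cL\xi[S_k]=-\pi^2k^2\xi[S_k]+O_k(1/s)$. Indeed the choice of $x_1$ makes $S_k(x_2)-S_k(x_1)-\gamma S_k(x_1)=O_k(R^{-2})$, and likewise at the other end. The martingale parts of $m$ and of the $\xi[S_k]$ have jumps tending to $0$. The derivatives of their brackets converge in $L^2(\nu)$ to the following constants:
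\begin{itemize}
\item $2$, for $m$ with itself;
\item $-2\int S_k'=0$, for $m$ with $\xi[S_k]$;
\item $2\int S_j'S_k'=2\pi^2k^2\one_{j=k}$, for $\xi[S_j]$ with $\xi[S_k]$.
\end{itemize}
The initial values $\xi_0[S_k]$ converge to independent standard Gaussian variables. By the martingale central limit theorem \cite[Theorem 7.1.4]{EK}, the process $(m_t-m_0,\xi_t[S_1],\dots,\xi_t[S_n])$ converges in law, for local uniform convergence, to $(B,O_1,\dots,O_n)$. The components of the limit are independent, and $O_k$ is the stationary Ornstein--Uhlenbeck process with covariance $e^{-\pi^2k^2|t|}$.

By \eqref{approx} and Fatou's lemma, the limits of the processes $-\xi[G_n]$ form a Cauchy sequence in $L^{10}(C[0,T])$. Since $\int r_1S_k=\sqrt2/(\pi k)$, this sequence tends to a version of $U$. Thus $(m-m_0,u^+)$ converges in law to $(B,U)$, and $U$ inherits the moment bound. To conclude, write
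$$s^{-1}(h_t(0)-h_0(0))=m_t-m_0+u_t^+-u_0^+.$$
The maximum of this over $[0,T]$ has second moment at most $C(1+T)$, and $\E U_0=0$.
\end{proof}

To identify $\kappa$ we look at $B$ near its maximum, as is done in \cite{AGP} for discretization errors.

\begin{lemma}\label{const}
We have $0<\kappa<\infty$, and $\Sigma(\theta)-1/\theta\to\kappa$ as $\theta\to0$.
\end{lemma}

\begin{proof}
Let $\Psi(T_-,T_+)$ be the maximum of $U_t-\sqrt2Q_t$ over $[-T_-,T_+]$. It is at least $U_0$, and it increases to the supremum $\Psi$ in \eqref{kappa}. Put $\bar U_j=\max_{|t|\le2^{j+1}}|U_t|$ and $I_j=\inf_{|t|\ge2^j}Q_t$. The future infimum of a three-dimensional Bessel process is uniform between $0$ and its current value, so $\mathbb P(I_j\le x)\le Cx2^{-j/2}$. By Lemma \ref{clt},
$$\E(\bar U_j-\sqrt2I_j)_+^2\le C2^{-j/2}\,\E\bar U_j^3\le C2^{-j/5}.$$
Summing over $j\ge0$ shows that $\Psi\in L^2$. Moreover $\Psi>U_0$ with positive probability, so $\kappa>\E U_0=0$.

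Let $t^*$ be the time of the maximum of $B$ on $[0,\ee]$. This maximum has mean $1/\theta$. By the arcsine law, $T_-=t^*$ and $T_+=\ee-t^*$ tend to infinity in probability as $\theta\to0$. We use two classical facts.
\begin{itemize}
\item Given $T_\pm$, the two processes $t\mapsto(B_{t^*}-B_{t^*\pm t})/\sqrt2$ are independent Brownian meanders of lengths $T_\pm$ \cite{Den}.
\item The meander of length $T$ has density $\sqrt{\pi T/2}/Q_T$ with respect to the Bessel process on $[0,T]$ \cite{Imhof}.
\end{itemize}
As $U$ is stationary and independent of $B$, the conditional mean of $\max(B+U)-\max B$ given $T_\pm$ is
$$\E[\Psi(T_-,T_+)\,W],\qquad W=\frac{\pi\sqrt{T_-T_+}}{2\,Q_{-T_-}Q_{T_+}}.$$
By scaling, the $L^2$ norm of $W$ is a finite constant. As $T_\pm\to\infty$, the conditional mean of $W$ given $U$ and the restriction of $Q$ to any fixed interval tends to $1$. So $W\to1$ weakly in $L^2$. Since $\Psi(T_-,T_+)\to\Psi$ in $L^2$, the conditional mean above is bounded and tends to $\kappa$.
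\end{proof}

The boundary of $\Omega$ is rough in the coordinate $m$, because $\cE_\nu(u^+)$ has order $N$. The next lemma extends boundary values with a bounded energy all the same. It uses equilibrium potentials of level sets, as in capacitary inequalities. Put $z(y)=\big||y|-a\big|$.

\begin{lemma}\label{ext}
Let $\vartheta:\mathbb R\to\mathbb R$ be locally Lipschitz with $|\vartheta|+|\vartheta'|\le K(1+z)^3$. Suppose that $\vartheta=0$ on $\{z<r\}$ for some $r\ge0$. There is a finitely supported function $\cT\vartheta$ on $\cH$ which equals $\vartheta(m)$ wherever $z(m)\le u$ or $\vartheta(m)=0$, and such that
$$\|\cT\vartheta\|+\cE(\cT\vartheta)^{1/2}+\sum_ec_e|\nabla\cT\vartheta|\,|\nabla m|\le\frac{CK}{1+r}.$$
If $\vartheta$ is odd, so is $\cT\vartheta$.
\end{lemma}

\begin{proof}
For $n\ge0$ let $\pi_n(\eta)=\E_\eta[e^{-T_n}]$, where $T_n$ is the hitting time of $\{u\ge n-1\}$. The function $(1-\cL)\pi_n$ vanishes off this set, and $\pi_n=1$ on it. Therefore, by Lemma \ref{clt},
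$$\nu(\pi_n^2)+\cE_\nu(\pi_n)=\nu\big((1-\cL)\pi_n\big)=\nu(\pi_n)\le C(1+n)^{-10}.$$
The functions $\Lambda_n=(1-|z-n|)_+$, $n\ge0$, add up to $1$. Define
$$\cT\vartheta=\sum_{n\ge0}f_n,\qquad f_n=\pi_n(\eta)\,(\Lambda_n\vartheta)(m).$$
The sum is finite because $u$ is bounded. If $z(m)\le u$ and $\Lambda_n(m)\ne0$, then $\pi_n=1$. This proves the assertion on the values of $\cT\vartheta$, and the one on parity is clear.

The function $\Lambda_n\vartheta$ and its derivative are bounded by $CK(1+n)^3$. On the fibre of $\eta$, the vertices where $m$ is within distance $1$ of its support have $\mu$-mass at most $C\nu(\eta)$. Since $\Gamma\le C$, the product rule gives
$$\|f_n\|^2+\cE(f_n)\le CK^2(1+n)^6\big(\nu(\pi_n^2)+\cE_\nu(\pi_n)\big)\le CK^2(1+n)^{-4}.$$
For the same reason, the sum of $c_e(\nabla m)^2$ over the edges meeting the support of $f_n$ is at most $C$. We apply Cauchy--Schwarz and sum over $n\ge r-1$.
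\end{proof}

\subsection{Hodge decomposition with absorbing ends}

Define the \emph{effective half-length}
$$b=2/\cE(P).$$
On the edges meeting $\Omega$ we split $\nabla m=b\nabla P+\nabla(m-bP)$. By Lemma \ref{flux} the two parts are orthogonal. The first carries all the flux from $\Omega^-$ to $\Omega^+$, and we now show that the second is a boundary layer.

Let $\sg(y)=\max(-1,\min(1,2sy))$. By \eqref{geo}, $\sg(m)=P$ off $\Omega$.

\begin{proposition}\label{layer}
We have $|a-b|\le C$ and $\|(m-bP)\one_{\bar\Omega}\|\le C$.
\end{proposition}

\begin{proof}
Take $\vartheta(y)=y-a\sg(y)$. Its derivative is $O(as)$ near $0$, where $z$ has order $a$, so Lemma \ref{ext} applies with $K=C$. Let $H$ equal $\cT\vartheta$ off $\Omega$ and be harmonic in $\Omega$. Then $\cE(H)\le\cE(\cT\vartheta)\le C$. By \eqref{geo}, $H=m-aP$ on $\bar\Omega\setminus\Omega$, and hence on $\bar\Omega$.

The field $\nabla P$ is carried by the edges meeting $\Omega$. So $\cE(H,P)=2-a\cE(P)=(b-a)\cE(P)$. The function $Y=H+(a-b)P$ is therefore odd, harmonic in $\Omega$, and satisfies
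$$Y=m-bP\ \text{ on }\bar\Omega,\qquad \cE(Y,P)=0,\qquad \cE(Y)\le\cE(H)\le C.$$
Since $H-\cT\vartheta$ vanishes off $\Omega$,
$$2(b-a)=b\,\cE(H,P)=\cE(\cT\vartheta,bP)=\sum_{e\text{ meets }\Omega}c_e\,\nabla\cT\vartheta\,(\nabla m-\nabla Y).$$
This is bounded by Lemma \ref{ext}, which proves the first claim.

Fix $0<y<a$. Let $f_y=(m+y)_+-(m-y)_+-y$ be the truncation of $m$ at the levels $\pm y$. Since $Y$ is odd,
$$\cE(Y,f_y)=-\langle Y,\cL f_y\rangle=\hat Y(y)-\hat Y(-y)=2\hat Y(y).$$
Off $\Omega$ we have $f_y-yP=\vartheta_y(m)$, where $\vartheta_y(t)=-(y-|t|)_+\sg(t)$. Wherever this is nonzero, $z(m)=a-|m|\le u$ by \eqref{geo}. So $f_y-yP-\cT\vartheta_y$ vanishes off $\Omega$, and it is orthogonal to $Y$ for $\cE$. Lemma \ref{ext} with $r=a-y$ now gives
$$2|\hat Y(y)|=|\cE(Y,\cT\vartheta_y)|\le\frac{C}{1+a-y}.$$
Thus $\int_{-a}^a\hat Y^2\le C$. By Lemma \ref{poinc},
$$\int_{-a}^a(Y^\sharp)^2\le C,\qquad\int\big((Y^\sharp)'\big)^2\le C.$$
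It follows from \eqref{riem} that $\|Y^\sharp(m)\one_{|m|\le a}\|\le C$. It also follows that $Y^\sharp(y)^2\le C(1+|y|-a)$ for $|y|\ge a$. As $|m|\le a+u$ on $\bar\Omega$, the set $\bar\Omega\cap\{|m|>a\}$ contributes at most $C\nu((1+u)^2)\le C$ to $\|Y^\sharp(m)\one_{\bar\Omega}\|^2$. Finally $\|Y-Y^\sharp(m)\|\le C$ by Lemma \ref{poinc}.
\end{proof}

We can now compare $\cL$ on $\Omega$ with the second derivative on $[-b,b]$.

\begin{proposition}\label{eff}
Let $F\in C^2(\mathbb R)$ satisfy $F(\pm b)=0$ and $|F''|\le K$, with $F''$ Lipschitz. Let $F_3(y)$ be the Lipschitz constant of $F''$ on $[y-1,y+1]$. There is a function $\varphi$ vanishing off $\Omega$ such that
\begin{equation}\label{eff1}
\|\varphi-F(m)\one_\Omega\|\le C\Big(K+\max_\Omega|F'(m)|\Big)
\end{equation}
and, for every $g$ vanishing off $\Omega$,
\begin{equation}\label{eff2}
\big|\cE(g,\varphi)+\langle g,F''(m)\rangle\big|\le CK\,\cE(g)^{1/2}+C\|gF_3(m)\|.
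\end{equation}
\end{proposition}

\begin{proof}
Put $Y=m-bP$, $\psi=F'(m)$ and $\vartheta(y)=F(y)-F'(y)(y-b\sg(y))$. For $|y|\ge1/(2s)$, Taylor's formula and $|a-b|\le C$ give $|\vartheta|+|\vartheta'|\le CK(1+z)^2$. For $|y|<1/(2s)$ we have $|F|\le CKa^2$ and $|F'|\le CKa$, so $|\vartheta|+|\vartheta'|\le CKa^3$. Hence Lemma \ref{ext} applies with the constant $CK$. Define
$$\varphi=\big(F(m)-\psi Y-\cT\vartheta\big)\one_\Omega.$$
Then \eqref{eff1} follows from Proposition \ref{layer}. The bracket vanishes on $\bar\Omega\setminus\Omega$, so
$$\cE(g,\varphi)=\cE(g,F(m))-\cE(g,\psi Y)-\cE(g,\cT\vartheta).$$
Call \emph{negligible} a term bounded by the right side of \eqref{eff2}. The last term is negligible by Lemma \ref{ext}.

For the middle term, let $\bar Y$ be the mean of $Y$ over the two ends of an edge. The product rule gives
$$\cE(g,\psi Y)=\cE(g\psi,Y)+2\sum_ec_e\,\bar Y\,\nabla\psi\,\nabla g+\langle\cL\psi,gY\rangle.$$
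Here $\cE(g\psi,Y)=0$ because $Y$ is harmonic in $\Omega$. Moreover $|\nabla\psi|\le K|\nabla m|$, and $|\cL\psi|\le\Gamma F_3(m)$ because $\cL m=0$. By Cauchy--Schwarz, $\Gamma\le C$ and Proposition \ref{layer}, the middle term is negligible.

For the first term, $\cL F(m)=\Gamma F''(m)+O(F_3(m)/(Rs))$. Since $\mu(\Omega)\le2a$, we have
\begin{equation}\label{l1}
s^{-1}\langle|g|,F_3(m)\rangle\le C\|gF_3(m)\|,
\end{equation}
so the remainder contributes a negligible term. It remains to show that $\langle g,(\Gamma-1)F''(m)\rangle$ is negligible. The function $g^\sharp$ is supported in $[-Ca,Ca]$. By Lemma \ref{poinc} and Proposition \ref{hodge},
$$\big|\langle g-g^\sharp(m),(\Gamma-1)F''(m)\rangle\big|\le C\cE(g)^{1/2}\,K\sqrt a/s,$$
which is negligible. Now apply \eqref{riem} to $G=g^\sharp F''$ on each fibre. The main term disappears because $\nu(\Gamma-1)=0$, and $\nu(|\Gamma-1|)\le C/s$. Hence
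$$\big|\langle G(m),\Gamma-1\rangle\big|\le\frac C{s^2}\int|G'|\le\frac C{s^2}\Big(K\sqrt a\,\cE(g)^{1/2}+\langle|g|,F_3(m)\rangle\Big).$$
This is negligible by \eqref{l1}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

The bounds on $\kappa$ are in Lemma \ref{const}. Set $\kappa_N=a-b$, which is bounded by Proposition \ref{layer}. Then
$$b/a=\ell_N+O(N^{-3/2}),\qquad R^2a^2=\tfrac d2N^3\,(1+O(1/N)).$$
We first express the three quantities in terms of $b/a$, and then prove that $\kappa_N\to\kappa$.

\medskip\noindent\emph{The diffusivity.} By Proposition \ref{reduc} and the definition of $b$,
$$D_N=\frac{s}{2bR^2}=\frac{\chi}{R(\rho L+1)}\cdot\frac ab.$$
Since $\chi/\rho=1/(2d+1)$, this is the first formula.

\medskip\noindent\emph{The viscosity.} Let $g(h)=\E_h[\zeta]$, so that $-\cL g=1$ in $\Omega$. Put $X=\langle g,1\rangle=\cE(g)$. Apply Proposition \ref{eff} to $F(y)=(b^2-y^2)/2$, for which $K=1$ and $F_3=0$. We get
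$$X=\langle\one_\Omega,\varphi\rangle+O(X^{1/2})=\langle\one_\Omega,F(m)\rangle+O(a^{3/2}+X^{1/2}).$$
By \eqref{riem}, \eqref{domain} and $\nu(u^2)\le C$, we have $\langle\one_\Omega,F(m)\rangle=\frac23b^3+O(a)$. Thus $X=\frac23b^3(1+O(a^{-3/2}))$. Since $\mu(\Omega)=2a-1/s$, Proposition \ref{reduc} gives
$$\cV_N=\tfrac13R^2a^2\,(b/a)^3\,\big(1+O(N^{-3/4})\big).$$
This is the third formula. Using $g$ as a test function, we also obtain $\lambda\le\mu(\Omega)/X\le C/a^2$. In particular $\lambda<\lambda_0$.

\medskip\noindent\emph{The renewal time.} Let now $g\ge0$ be a minimizer for $\lambda$, with $\|g\|=1$. Put $\theta=\pi/(2b)$ and $F(y)=\cos(\theta y)$. We have $\cE(g,\varphi)=\lambda\langle g,\varphi\rangle$ and $\cE(g)\le C/a^2$. So Proposition \ref{eff} yields
\begin{equation}\label{eig}
(\lambda-\theta^2)\,\langle g,F(m)\rangle=O(a^{-3}).
\end{equation}

We claim that $\langle g,F(m)\rangle\ge c\sqrt b$. The functions $G_N(x)=\sqrt b\,g^\sharp(bx)$ are nonnegative and supported in a fixed interval. By Lemma \ref{poinc}, $\int G_N'^2\le C$. So every subsequence has a further subsequence which converges uniformly to some $G\ge0$. Since $\|g-g^\sharp(m)\|=O(1/a)$, Riemann sums on the fibres show that, along it,
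$$\int G^2=1,\qquad b^{-1/2}\langle g,F(m)\rangle\to\int G(x)\cos(\pi x/2)\,dx.$$
Let $\delta>0$. The $\mu$-mass of $\Omega\cap\{|m|>(1+\delta)b\}$ tends to $0$, by \eqref{geo} and $\nu(u^2)\le C$. The function $g^\sharp$ is bounded, and $g=0$ off $\Omega$. Hence $\|g^\sharp(m)\one_{|m|>(1+\delta)b}\|\to0$. So $G$ vanishes outside $[-1,1]$, and the limit above is positive. This proves the claim.

Now \eqref{eig} gives $\lambda=\theta^2(1+O(a^{-3/2}))$. Therefore
$$\tau_N=\frac4{\pi^2}\,R^2a^2\,(b/a)^2\,\big(1+O(N^{-3/4})\big),$$
which is the second formula.

\medskip\noindent\emph{The limit of $\kappa_N$.} Fix $\theta\in(0,1]$. The constants $C$ and those in $O(\cdot)$ below do not depend on $\theta$. Put
$$k(h)=\one_\Omega(h)\,\mathbb P_h(\zeta\le\ee),\qquad g=\one_\Omega-k,\qquad X=\langle k,1\rangle.$$
Then $-\cL g=\theta^2k$ in $\Omega$. Hence $\cE(g)\le\theta^2X$, and also $\|k\|^2\le X$. We compute $X$ in two ways.

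First, $sX$ is the expected number of initial taut links removed by time $\ee$. This number is the minimum of $\sum_i\eta_i(0)$ and of
$$\max_{t\le\ee}\big(h_t(0)-h_0(0)\big)+\max_{t\le\ee}\big(h_0(L)-h_t(L)\big).$$
The two maxima have the same law, and $s^{-1}\sum_i\eta_i(0)\to\infty$ in probability. By Lemma \ref{clt},
\begin{equation}\label{way1}
X\to2\Sigma(\theta)\qquad\text{as }N\to\infty.
\end{equation}

Second, define
$$w(y)=\begin{cases}\cosh(\theta y)/\cosh(\theta b)&\text{if }|y|\le b,\\ (1-\theta(|y|-b))_+&\text{if }|y|>b.\end{cases}$$
Let $F$ solve $F''=-\theta^2w$ with $F(\pm b)=0$, so that $F=1-w$ on $[-b,b]$. We have
$$K=\theta^2,\qquad|F'|\le C\theta,\qquad\|F_3(m)\|\le C\theta^{5/2}.$$
Since $\cE(g,\varphi)=\theta^2\langle k,\varphi\rangle$, Proposition \ref{eff} gives, after division by $\theta^2$,
$$\langle k,(F+w)(m)\rangle-\langle\one_\Omega,w(m)\rangle=O\big(\theta X^{1/2}+\theta^{1/2}\big).$$
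Now $|F+w-1|\le C\theta(|y|-b)_+$, so the first term is $X+O(\theta)$ by \eqref{geo}. For the second we use \eqref{riem} and \eqref{domain}. As $w(\pm b)=1$, $|w'|\le\theta$, $\nu(u^\pm)=0$ and $\nu(u^2)\le C$,
\begin{align*}
\langle\one_\Omega,w(m)\rangle&=\nu\Big(\int_{-a+u^-}^{a-u^+}w\Big)+O(1/s)\\
&=\frac{2\tanh(\theta b)}{\theta}+2(a-b)+O(\theta+1/s).
\end{align*}
These estimates first show that $X\le C/\theta$, and then that
$$\limsup_{N\to\infty}\Big|X-\frac2\theta-2\kappa_N\Big|\le C\theta^{1/2}.$$
Together with \eqref{way1}, this gives
$$\limsup_{N\to\infty}\Big|\kappa_N-\Big(\Sigma(\theta)-\frac1\theta\Big)\Big|\le C\theta^{1/2}.$$
We let $\theta\to0$ and apply Lemma \ref{const}. \qed

\begin{remark}
The instantaneous mobility $\Gamma$ also has relative fluctuations of order $N^{-1/2}$, so it could have contributed to the second term. The last step in the proof of Proposition \ref{eff} shows that these fluctuations average out. The whole correction is thus a boundary effect: each end shortens the tube by $(\kappa+o(1))\sqrt{\chi N}$ taut links.
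\end{remark}

\section{Some further questions}

We end with three problems which our argument does not solve.

\begin{itemize}
\item Does $\kappa$ have a closed form, and how fast does $\kappa_N$ converge? The data of \cite{CDL1} are well fitted by a series in $N^{-1/2}$. Since $U$ is rough, a logarithmic factor in the next term seems possible.

\item The exponent $2/3$ was also reported for the cage model of reptation \cite{BK}. We expect the exponent $1/2$ there too, with the same $\kappa$. No explicit Hodge decomposition is known in that case, so Proposition \ref{hodge} would have to be replaced by quantitative estimates on the corrector.

\item In an electric field of order $1/N$, the drift is expected to obey a nonlinear scaling law \cite{BMW}. The signs of the links then act on the motion along the tube, and Proposition \ref{reduc} no longer applies.
\end{itemize}

\end{document}
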